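\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\hel}{\mathrm{hel}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cmp}{\mathrm{Cmp}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title{Relative-error testing of Boolean halfspaces\\ with sublinearly many oracle calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
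\maketitle

\begin{abstract}
A relative-error tester may query a Boolean function $f$ and draw uniformly random satisfying assignments of $f$. Distance is measured as a fraction of $|f^{-1}(1)|$. Conjunctions and decision lists, two special kinds of halfspace, are testable in this model with $\tilde O(1/\eps)$ oracle calls. For general halfspaces, sublinear testers were known only over Gaussian space.

We give the first sublinear relative-error tester for halfspaces over $\zo^n$. It makes $n^{1-\gamma}\poly(1/\eps)$ oracle calls for an absolute constant $\gamma>0$, however sparse $f$ is. Halfspaces are therefore polynomially easier to test in this model than to learn, or to test distribution-free.

For halfspaces that accept at least a $2^{-k}$ fraction of the cube, we show that $\poly(k,\log n,1/\eps)$ calls suffice. The previous dimension-free bound was exponential in $k$.
\end{abstract}

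\section{Introduction}

\noindent{\bf Background.}
A \emph{halfspace} is a Boolean function of the form $\one[w\cdot x\ge\theta]$. The cost of testing halfspaces depends sharply on how distance is measured. Under the uniform distribution, Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS10} gave a tester with $\poly(1/\eps)$ queries. In the distribution-free model, Chen and Patel \cite{CP22} showed that $\tilde\Omega(n)$ oracle calls are needed, which is essentially the cost of learning.

\medskip\noindent{\bf Relative-error testing.}
Uniform-distribution distance says nothing about sparse functions, since all of them are close to the zero function. The relative-error model of \cite{CDH25} instead uses
\[
\mathrm{rel\text{-}dist}(f,g)=\frac{|f^{-1}(1)\,\triangle\, g^{-1}(1)|}{|f^{-1}(1)|},
\]
and lets the tester draw uniform samples from $f^{-1}(1)$ in addition to querying $f$. Chen, Pires, Pitassi and Servedio \cite{CPPS25a} asked how hard natural classes are to test in this model, and whether the answer resembles the uniform or the distribution-free one. They gave testers with $O(1/\eps)$ calls for conjunctions and $\tilde O(1/\eps)$ calls for decision lists. Dimension-free testers for juntas \cite{CPPS25b} and DNF formulas \cite{CPPS26} followed.

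\medskip\noindent{\bf The problem we consider.}
Conjunctions and decision lists are halfspaces, but the full class behaves differently: it requires $\tilde\Omega(\log n)$ calls \cite{CDH26a}. Two upper bounds were known. One is $\poly(n/\eps)$, obtained by learning $f$ \cite{DDS15,CDH25}. The other is $\poly(2^k/\eps)$ when $f$ accepts a $2^{-k}$ fraction of the cube, obtained by running the tester of \cite{MORS10} with error $\eps 2^{-k}$.

The recent paper \cite{CDH26b} asks whether a sublinear number of calls suffices. As a first step toward the Boolean case, it treats Gaussian space. Its testers use $\poly(k,1/\eps)$ calls when an accurate estimate of the volume $2^{-k}$ is given, and $\sqrt n\,\poly(k,1/\eps)$ calls when only a lower bound is given. The question on the cube remained open:

\begin{center}
\fbox{\parbox{12cm}{\centering Can halfspaces over $\zo^n$ be tested in relative error\\ with $o(n)$ samples and queries?}}
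\end{center}

\subsection{Our results and techniques}

{\bf Results.} We answer this question affirmatively.

\begin{theorem}[Sublinear testing of halfspaces]\label{thm:main}
For every integer $k\ge1$ there is an $\eps$-relative-error tester for halfspaces over $\zo^n$ that draws at most $\lceil n/k\rceil$ samples and then makes $\sqrt n\cdot\poly(k,\log n,1/\eps)$ further oracle calls. In particular, there is a tester making $n^{1-\gamma}\poly(1/\eps)$ calls, where $\gamma>0$ is an absolute constant.
\end{theorem}

In contrast, learning needs $\Omega(n)$ calls. Indeed, there are $2^{\Omega(n)}$ signed majority functions at constant pairwise distance, and for each of them a sample can be simulated with $O(1)$ queries in expectation.

Our second result is a Boolean counterpart of the Gaussian theorems of \cite{CDH26b}. It needs only a lower bound on the volume.

\begin{theorem}[Halfspaces of volume at least $2^{-k}$]\label{thm:volume}
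There is an algorithm that, given $k$ and $\eps$, makes $\poly(k,\log n,1/\eps)$ oracle calls and has the following guarantees, each with probability at least $0.9$. It accepts every halfspace with at least $2^{n-k}$ satisfying assignments. It rejects every function that is $\eps$-far from halfspaces in relative distance.
\end{theorem}

\noindent{\bf Techniques.}
The satisfying assignments of a sparse halfspace crowd into a slab near its boundary. Rerandomizing even a small fraction of the coordinates typically moves a point much further than the width of this slab. So we need perturbations that stay near the boundary, without knowing $w$.

We first estimate the marginals of $f^{-1}(1)$ from $n/k$ samples, and sort the coordinates into roughly $\sqrt n$ classes with nearly equal marginals. This is a graded version of the split into unanimous and non-unanimous coordinates in \cite{CPPS25a}. It does not learn $f$, but it supplies the perturbations we need: permuting coordinates within classes.

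We then show that a halfspace is close to a threshold of three kinds of feature:
\begin{enumerate}
\item the number of ones in each class;
\item the number of ones in each subclass of very rare coordinates, where the subclass of a given coordinate can be found with few queries;
\item a single linear form, all of whose coefficients are small.
\end{enumerate}
The last feature has up to $n$ unknown coefficients, and we never learn them. Instead we build a statistic $V$ that evaluates the form at a given point. The key property of $V$ is that it is close to \emph{some} linear form for \emph{every} $f$, with an exponentially small failure probability.

The tester learns a threshold of these features from positive samples. It then checks its hypothesis by sampling from it. This certifies that $f$ is close to a halfspace inside an explicit region, and an interpolation argument shows that the halfspace has almost no points outside the region.

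Several ingredients come from earlier work. The overall plan is testing by implicit learning \cite{DLM07}, combined with learning from satisfying assignments as in \cite{DDS15,CDH25}. Using noise to isolate the degree-one part of a function is from \cite{MORS10}. The split of the weights in Lemma~\ref{lem:normal} adapts the critical index of \cite{Ser07}. Lemma~\ref{lem:redraw} is in the spirit of the symmetric influence of \cite{BWY15}. Lemma~\ref{lem:flat} uses classical exponential tilting and the entropy argument of \cite{IMR14}.

\medskip
Our testers are adaptive and have two-sided error. We bound oracle calls, not running time. The polynomials below have very large degree, so our $\gamma$ is very small, and determining the true complexity remains open.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:scaffold} builds the classes and reduces both theorems to Theorem~\ref{thm:core}. Section~\ref{sec:tester} proves that theorem.

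\section{Notation, Definitions, and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify Boolean functions with their sets of satisfying assignments. Throughout, $F=f^{-1}(1)$ is nonempty, $D$ is the uniform distribution on $F$, and $q_i=\Pr_{x\sim D}[x_i=1]$. An \emph{oracle call} is a query to $f$ or a sample from $D$. An $\eps$-relative-error tester accepts halfspaces with probability at least $0.9$. It rejects with probability at least $0.9$ if $|F\triangle H|\ge\eps|F|$ for every halfspace $H$.

We write $x^{ij}$ for $x$ with coordinates $i$ and $j$ exchanged. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bar\Phi=1-\Phi$. For $a,b\in[0,1]$ let
\[
\hel(a,b)=(\sqrt a-\sqrt b)^2+(\sqrt{1-a}-\sqrt{1-b})^2 .
\]
Then $\sqrt{\hel}$ is a metric, and $\hel(a,b)\le\min\{2|a-b|,\,2(a-b)^2/b\}$ when $0<b\le1/2$. If $P$ has marginals $a_i$ and $\nu$ is a product distribution with marginals $b_i$, subadditivity of entropy gives
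\begin{equation}\label{eq:chang}
\sum_i\hel(a_i,b_i)\le\sum_i\KL(a_i\|b_i)\le\KL(P\|\nu).
\end{equation}

Fix $\eps\in(0,1]$ and an integer $\kappa\ge C_0\max\{\log n,1/\eps\}$, where $C_0$ is a large absolute constant. Set
\[
\begin{gathered}
\delta=\eps/200,\qquad K=\kappa^4,\qquad \Delta=K^5,\qquad B=K^{20},\qquad T=B^{30},\\
\xi=T^{-2},\qquad M=T^5,\qquad \eta=T^{-6},\qquad R=T^{13}.
\end{gathered}
\]
Constants in $O(\cdot)$ notation are absolute and do not depend on $C_0$. In particular $ne^{-\kappa}$ is smaller than any fixed inverse power of $\kappa$ that we use. ``With high probability'' means with probability at least $0.999$.

\subsection{Background from probability}

In Facts~\ref{fact:bern} and \ref{fact:cramer} and Corollary~\ref{cor:local}, $X$ is a sum of independent mean-zero random variables, each at most $\tau$ in absolute value, with total variance $\sigma^2$.

\begin{fact}[Bernstein]\label{fact:bern}
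We have $\Pr[|X|>t]\le2\exp(-t^2/(2\sigma^2+2\tau t/3))$. In particular $|X|\le K^2\sigma+2K^3\tau$ except with probability $e^{-K^3}$. By \cite[Theorem 4]{Hoe63}, the same bounds hold for a sum of draws without replacement from independent mean-zero populations, with $\sigma^2$ computed as if the draws were with replacement.
\end{fact}

\begin{fact}[Berry--Esseen and Cram\'er]\label{fact:cramer}
For all $u$, $|\Pr[X\ge u\sigma]-\bar\Phi(u)|=O(\tau/\sigma)$. Moreover, by \cite[Proposition 4.5]{CFS13}, if $\tau\le\sigma$ and $0\le u\le(\sigma/\tau)^{1/3}$ then
\[
\Pr[X\ge u\sigma]=\big(1+O((1+u^3)\tau/\sigma)\big)\,\bar\Phi(u).
\]
\end{fact}

\begin{corollary}\label{cor:local}
Suppose $\tau=O(\sigma/\sqrt T)$ and $|s|\le K^2$. For every interval $I\subseteq[s-K^{-2},s+K^{-2}]$,
\[
\Pr[X/\sigma\in I]=\big(\Theta(|I|)\pm O(K^6/\sqrt T)\big)\varphi(s).
\]
Also, $P=\Pr[X\ge s\sigma]$ satisfies $\Omega(\varphi(s)/K^2)\le\min\{P,1-P\}\le O(\varphi(s))$.
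\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:cramer} to $\pm X$ at $s$ and at the endpoints of $I$. Then use that $\bar\Phi(|u|)=\Theta(\varphi(u)/(1+|u|))$, and that $\varphi=\Theta(\varphi(s))$ on $I$.
\end{proof}

\begin{fact}[Kolmogorov--Rogozin \cite{Rog61}]\label{fact:kr}
Let $X_1,X_2,\dots$ be finitely many independent random variables. Suppose $X_i$ lies in any given closed interval of length $\lambda$ with probability at most $1-p_i$. Then their sum lies in any such interval with probability $O((\sum_ip_i)^{-1/2})$.
\end{fact}

We also use the VC theorem \cite{AB99}. For a family of VC dimension $d\ge1$, with high probability $O(d/\delta^2)$ samples estimate the probabilities of all its sets to within $\delta$.

\subsection{Basics about halfspaces}

\begin{lemma}\label{lem:swap}
If $F$ is a halfspace, then $\Pr_{x\sim D}[x_i=1,\ x_j=0,\ x^{ij}\notin F]=(q_i-q_j)_+$. Consequently $\Pr_{x\sim D}[x^{ij}\notin F]=|q_i-q_j|$.
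\end{lemma}

\begin{proof}
Suppose $w_i\ge w_j$. The swap maps $F\cap\{x_i=0,x_j=1\}$ injectively into $F\cap\{x_i=1,x_j=0\}$. No point of the first set leaves $F$. The points of the second set that leave $F$ are the $(q_i-q_j)|F|$ points outside the image. The case $w_i\le w_j$ is symmetric.
\end{proof}

The next lemma says that if a substantial part of a halfspace has marginals close to those of $\mu$, then $\mu$ gives reasonable weight to almost every point of the halfspace.

\begin{lemma}\label{lem:flat}
Let $\mu$ be a product distribution with marginals $p_i\in[e^{-\kappa},1/2]$, and let $t\ge\kappa$. Let $H$ be a halfspace and let $F'\subseteq H$ be nonempty with $|H|\le e^t|F'|$. Suppose the marginals $q_i'$ of the uniform distribution on $F'$ satisfy $\sum_i\hel(q_i',p_i)\le t$. Then all but an $e^{-\kappa}$ fraction of the points $x\in H$ satisfy $\mu(x)\ge e^{-70\kappa t}/|H|$.
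\end{lemma}

\begin{proof}
We first find a product distribution $\nu$ such that
\begin{equation}\label{eq:tilt}
\nu(x)\ge e^{-\kappa}/|H|\qquad\text{for all }x\in H.
\end{equation}
If $|H|\ge2^{n-1}$, take $\nu$ uniform. Otherwise write $H=\{w\cdot x\ge\theta\}$. By continuity we can rescale $(w,\theta)$ so that $\nu(x)\propto e^{w\cdot x}$ has $\nu(H)=1/2$.

A coordinate with $|w_i|>\ln(20n)$ takes its less likely value with probability at most $1/(20n)$. So with probability at least $1/8$, independent $x,x'\sim\nu$ agree on all such coordinates and satisfy $x\in H$, $x'\notin H$. In that case one of the $n+1$ hybrids of $x$ and $x'$ lies in $W=\{z:\theta\le w\cdot z\le\theta+\ln(20n)\}$. Each hybrid has law $\nu$, so $\nu(W)\ge1/(8(n+1))$. Every $x\in H$ then has $\nu(x)\ge\nu(W)/(20n|W|)\ge1/(320n^2|H|)$, which gives \eqref{eq:tilt}.

By \eqref{eq:tilt} and \eqref{eq:chang}, $\sum_i\hel(q_i',\nu_i)\le t+\kappa$. Hence $\sum_i\hel(\nu_i,p_i)\le6t$. Put $s=1/\kappa$. For $0\le r\le e^\kappa$ we have
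\[
r^{1+s}-1-(1+s)(r-1)\le11(\sqrt r-1)^2 .
\]
For $r\le4$ this follows from $r^s\le1+s(r-1)$, and for $r\ge4$ from $r^s\le e$. Applying it to the likelihood ratio of each coordinate gives $\E_\nu[(\nu/\mu)^s]\le e^{66t}$. By Markov's inequality, the set where $\nu/\mu>e^{68\kappa t}$ has $\nu$-measure at most $e^{-2\kappa}$. By \eqref{eq:tilt}, it contains at most an $e^{-\kappa}$ fraction of $H$, and the remaining points of $H$ satisfy the stated bound.
\end{proof}

\section{From scaffolds to testers}\label{sec:scaffold}

Replacing $f(x)$ by $f(x\oplus s)$ for a known string $s$ does not change the testing problem, so we may negate coordinates freely.

\begin{definition}\label{def:scaffold}
A \emph{scaffold} is a partition of $[n]$ into \emph{classes}, with a \emph{rate} $p_C\in[e^{-\kappa},1/2]$ for each class $C$. We write $p_i=p_C$ for $i\in C$, and $\mass(S)=\sum_{i\in S}p_i$. We let $\mu$ be the product distribution with marginals $p_i$. Each class has one of three types.
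\begin{itemize}
\item A \emph{single} class has one coordinate.
\item A \emph{thin} class has at least $R^{12}$ coordinates. There are at most $R$ thin classes, and their total mass is at most $R/10$.
\item A \emph{thick} class has mass at least $M$.
\end{itemize}
The scaffold is \emph{faithful} to $f$ if:
\begin{enumerate}
\item[(F1)] $\sum_i\hel(q_i,p_i)\le\kappa^3/100$;
\item[(F2)] $|q_i-q_j|\le\kappa\eta\, p_C$ whenever $i,j$ lie in the same thick class $C$;
\item[(F3)] $q_i\le Kp_i$ whenever $i$ lies in a thin class.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:core}
Given a scaffold with $d$ classes, the algorithm {\sc Halfspace-Test} makes $d\cdot\poly(\kappa)$ oracle calls. If $f$ is a halfspace and the scaffold is faithful, it accepts with probability at least $0.95$. If $f$ is $\eps$-far from halfspaces, it rejects with probability at least $0.95$, whatever the scaffold.
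\end{theorem}

\begin{lemma}\label{lem:build}
From $m=\lceil n/\kappa\rceil$ samples one can build a scaffold with $\sqrt n\cdot\poly(\kappa)$ classes that is faithful with high probability.
\end{lemma}

\begin{proof}
Negate coordinates so that the number $N_i$ of samples with $x_i=1$ is at most $m/2$. Let $\tilde p_i=(N_i+1)/(m+2)$. By Bernstein's inequality and a union bound, with high probability
\begin{equation}\label{eq:est}
|q_i-\tilde p_i|=O\big(\sqrt{\kappa\tilde p_i/m}+\kappa/m\big)\qquad\text{for all }i.
\end{equation}
Then $\hel(q_i,\tilde p_i)=O(\kappa/m)$, so $\sum_i\hel(q_i,\tilde p_i)=O(\kappa^2)$.

Group the coordinates into $O(\kappa/\eta)$ \emph{bands}, according to which interval $\big(\frac12(1+\eta)^{-l-1},\frac12(1+\eta)^{-l}\big]$ contains $\tilde p_i$. Call a band \emph{rich} if its upper endpoint is at least $\kappa/(\eta^2m)$ and its values $\tilde p_i$ sum to at least $M$. Call it \emph{poor} otherwise.

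A poor band takes its upper endpoint as its rate. It becomes one thin class if it has at least $R^{12}$ coordinates, and is split into single classes otherwise. The poor bands have total mass $O(\kappa^2/\eta^2+M\kappa/\eta)\le R/10$. Their contribution to $\sum_i\hel(\tilde p_i,p_i)$ is at most $2\eta^2$ times this mass, which is $O(\kappa^2)$.

Cut the interval of a rich band into $\lceil\sqrt n\rceil$ pieces of equal logarithmic length, and scan them in increasing order. Whenever the scanned but unassigned values $\tilde p_i$ sum to at least $M$, make their coordinates a thick class. Its rate is the upper endpoint of the current piece. Coordinates left over at the end join the last class of the band.

A coordinate in a piece that closes a class contributes $O(\eta^2/n)$ to $\sum_i\hel(\tilde p_i,p_i)$. The earlier coordinates of that class have values summing to less than $M$. They contribute $O(M\lambda^2)$, where $\lambda$ is the logarithmic length scanned for the class. These lengths sum to at most $\eta$ within a band, and the leftover coordinates contribute $O(M\eta^2)$. So all rich bands together contribute $O(1+M\eta\kappa)=O(1)$.

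The triangle inequality now gives (F1). By \eqref{eq:est}, $q_i=(1\pm O(\eta))p_i$ in rich bands, which gives (F2). Since $\tilde p_i\ge1/(3m)$, we also have $q_i=O(\kappa)p_i$ for all $i$, which gives (F3). There are $O(\kappa/\eta)(\sqrt n+R^{12})$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\lceil\max\{k,C_0\log n,C_0/\eps\}\rceil$, and combine Lemma~\ref{lem:build} with Theorem~\ref{thm:core}. The number of calls is at most $\lceil n/k\rceil+O(\sqrt n\,(k\log n/\eps)^C)$ for an absolute constant $C$. For the last statement, take $k=\lceil n^\gamma\rceil$ with $\gamma=1/(4C+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take the same $\kappa$ and set every rate to $1/2$. Use $O(\kappa/\eta^2)$ samples to estimate all $q_i$ to within $\eta/2$, with high probability. Coordinates whose estimate differs from $1/2$ by more than $\eta$ become single classes, and we reject if there are more than $2\kappa/\eta^2$ of them. The other coordinates form one thick class, or single classes if there are fewer than $2M$ of them. Now apply Theorem~\ref{thm:core} with $d=\poly(\kappa)$.

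If $|F|\ge2^{n-k}$, then \eqref{eq:chang} gives $\sum_i\KL(q_i\|1/2)\le\kappa$. This proves (F1). By Pinsker's inequality it also shows that at most $2\kappa/\eta^2$ coordinates have $|q_i-1/2|\ge\eta/2$, so we do not reject early. Condition (F2) holds by construction, and (F3) is vacuous.
\end{proof}

\section{A relative-error testing algorithm for halfspaces}\label{sec:tester}

This section proves Theorem~\ref{thm:core}. Fix a scaffold, and let $\Theta$ be the union of its thick classes.

\subsection{Lifts and shadows}

Fixing the number of ones in each class destroys independence between coordinates. We restore it by adding randomness. Let $c_C$ be the number of ones of $x$ in the class $C$. A \emph{lift} of $x$ is a vector of \emph{labels} $U\in[0,1]^\Theta$, drawn uniformly subject to the following condition: in each thick class $C$, the ones of $x$ carry the $c_C$ smallest labels. The \emph{shadow} of the lift is $y\in\zo^\Theta$, where $y_i=\one[U_i\le p_i]$. For a set $\mathcal E$ of lifted points, let
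\[
\vol(\mathcal E)=\sum_{x\in\zo^n}\Pr[\text{a random lift of $x$ lies in $\mathcal E$}].
\]
We identify a subset of $\zo^n$ with the set of its lifts, so its volume is its cardinality. A lifted sample from $D$ has density $1/|F|$ on $F$ with respect to $\vol$.

A lifted point is determined by the bits of $x$ outside $\Theta$, the counts $c_C$, and $U$. We use two facts.
\begin{enumerate}
\item[(L1)] With the first two pieces of data fixed, $\vol$ is a multiple of the uniform distribution on $U$. So the shadow has independent coordinates with marginals $p_i$. \emph{Redrawing} some labels, with those data fixed, preserves $\vol$.
\item[(L2)] The sorted values of independent labels are independent of their order. So the joint law of the class counts of the shadow is the same for every $x$.
\end{enumerate}

\begin{lemma}\label{lem:redraw}
Let $F$ be a halfspace and $A\subseteq\Theta$. Let $x'$ be obtained from a lift of $x$ by redrawing the labels in $A$. Then
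\[
\sum_x\Pr[f(x')\ne f(x)]\le2|F|\sum_{i\in A}\frac1{|C(i)|}\sum_{j\in C(i)}|q_i-q_j|,
\]
where $C(i)$ is the class of $i$. The same holds if lifts are defined using any other family of disjoint sets of coordinates.
\end{lemma}

\begin{proof}
By (L1) and the triangle inequality we may assume $A=\{i\}$. Write $C=C(i)$. The new label is equally likely to fall in each of the $|C|+1$ gaps determined by the old labels of $C$. If $x_i=1$, then $|C|-c_C$ of the gaps cause $i$ to be exchanged with a uniformly random zero of $x$ in $C$. If $x_i=0$, then $c_C$ of the gaps cause it to be exchanged with a uniformly random one. The other gaps leave $x$ unchanged.

So $x'=x^{ij}$ with probability $1/(|C|+1)$ for each $j\in C$ with $x_j\ne x_i$. Lemma~\ref{lem:swap} bounds the volume that leaves $F$, and an equal volume enters $F$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $A\subseteq\Theta$ have mass at most $M/2$. Let $u$ be supported on $\Theta\setminus A$ and sum to zero on every class, with $|u_i|\le\tau$ and $\sum_ip_iu_i^2\le s^2$. For each thick class $C$, fix an integer $c_C'$ within $2\xi\,\mass(C)$ of $\mass(C\setminus A)$. Let $x'$ select the $c'_C$ smallest labels in each $C\setminus A$. Then, for uniform $U$,
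\[
|u\cdot(x'-y)|\le3K^2\sqrt\xi\,s+2K^3\tau
\]
except with probability $2e^{-K^3}$.
\end{lemma}

\begin{proof}
Since $\xi^2M=T$, except with probability $e^{-K^3}$ the count of $y$ on every $C\setminus A$ is within $\xi\,\mass(C)$ of its mean. Condition on such counts. Each $C\setminus A$ is still ordered uniformly at random, and $x'$ and $y$ are initial segments whose lengths differ by at most $6\xi p_C|C\setminus A|$. So $u\cdot(x'-y)$ is a signed sum of draws without replacement from mean-zero populations. Fact~\ref{fact:bern} applies with variance at most $6\xi s^2$.
\end{proof}

\subsection{The features}

{\bf Tags and profiles.}
For $i$ in a thin class $Z$, define
\[
\score(i)=\E_{x\sim D}\Big[\one[x\text{ has at most $R$ ones in thin classes}]\cdot\#\{j\in Z:x_j=1,\ x_i=0,\ f(x^{ij})=0\}\Big].
\]
Let $\zeta=R^{-6}$ and $\beta=R^{-3}$. The \emph{tag} of $i$ is computed as follows. Estimate $\score(i)$ from $R^{20}$ samples and round the estimate to the nearest multiple of $\zeta$. With probability $\beta$, replace the result by a uniformly random multiple of $\zeta$ in $[0,R]$. The estimate is off by more than $\zeta$ with probability at most $\beta$.

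Tags are computed independently, only when needed, and then stored. We may therefore regard all of them as fixed in advance. A \emph{tag class} is the set of coordinates of a thin class that have a given tag. Because of the random replacements, with high probability
\begin{equation}\label{eq:tags}
\text{every tag class $Y$ of a thin class $Z$ has }|Y|\ge R^{-10}|Z|/4\ge2R.
\end{equation}
The \emph{profile} of $x$ lists its number of ones in each single class, thick class and tag class. It has at most $d+2R^8$ entries, is a linear function of $x$, and determines $\mu(x)$.

\medskip\noindent{\bf The statistic $V$.}
Assign each coordinate of $\Theta$ independently and uniformly to one of $B$ \emph{blocks}. Let $\mu_b$ be the marginal of $\mu$ on block $b$. For two strings $y,y'$ on block $b$, the procedure $\Cmp_b(y,y')$ runs up to $B^7$ rounds of the following test.

\begin{quote}
Draw $x\sim D$ and lift it; call the result the \emph{context}. Form two points by redrawing the labels of block $b$, conditioned on their shadow being $y$ and $y'$ respectively. Query $f$ at both points. If the answers differ, stop and return the first answer minus the second.
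\end{quote}
If no round stops, the procedure returns $0$.

To compute $V_b(y)$, average $B^{16}$ independent values of $B^4\,\Cmp_b(y^*,y')$. Here $y'\sim\mu_b$, and $y^*$ keeps each coordinate of $y$ with probability $B^{-4}$ and otherwise resamples it from $\mu_b$. Clip the average to $[-K,K]$ and round it to the nearest multiple of $B^{-2}$. With probability $B^{-4}$, replace the result by a uniformly random multiple of $B^{-2}$ in $[-K,K]$.

For a lifted point with shadow $y$, let $V=\sum_bV_b(y_b)$, where $y_b$ is the restriction of $y$ to block $b$. We regard the randomness of this computation as part of the lift.

Let $\Psi_b(y)=\E[\Cmp_b(y,y')]$ with $y'\sim\mu_b$. Then $|\Psi_b|\le1$, and $\E\Psi_b=0$ by antisymmetry. The degree-one part of $\Psi_b$ under $\mu_b$ is
\[
L_b(y)=\sum_{i\in\text{block }b}a_i(y_i-p_i),
\]
where $a_i$ is the expected change in $\Psi_b$ when $y_i$ goes from $0$ to $1$. Thus $|a_i|\le2$ and $\E L_b^2\le1$. Let $L=\sum_bL_b$.

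\begin{lemma}\label{lem:linear}
For every $f$ and every choice of blocks, $\Pr_{y\sim\mu}[|V-L(y)|>K^4]\le2e^{-K^3}$.
\end{lemma}

\begin{proof}
Let $\Psi_b=\sum_{S\ne\emptyset}\Psi_b^{=S}$ be the orthogonal decomposition under $\mu_b$ \cite[Chapter 8]{OD14}. Given $y$, the average that defines $V_b$ has variance at most $B^{-8}$ and mean $\sum_SB^{-4(|S|-1)}\Psi_b^{=S}(y)$. This mean is within $B^{-4}$ of $L_b$ in $L^2(\mu_b)$.

By Fact~\ref{fact:bern}, $\Pr[|L_b|>s]\le2e^{-s/2}$ for $s\ge3$. Together with Chebyshev's inequality, this shows that $W_b=|V_b-L_b|$ exceeds $B^{-2}$ with probability $O(B^{-4})$. Also $W_b\le K+|L_b|$ and $\E e^{2|L_b|/K}=O(1)$. By Cauchy--Schwarz, $\E e^{W_b/K}\le1+O(B^{-2})$. The $W_b$ are independent, so $\E\exp(\sum_bW_b/K)\le2$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The Algorithm}

Call $x$ \emph{typical} if it has at most $R$ ones in thin classes and $|c_C-\mass(C)|\le\xi\,\mass(C)$ for every thick class $C$. By Chernoff bounds, the atypical points have $\mu$-measure at most $e^{-K^3}$. For $\rho>0$ define
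\[
\cR_0=\{x:\mu(x)\ge\rho\},\qquad\cR=\{x:\mu(x)\ge e^{-K^2}\rho\},\qquad\cG=\{x\in\cR:x\text{ is typical}\}.
\]
Membership in these sets depends only on the profile. For an affine function $g$ of the profile, define two sets of lifted points:
\[
H_g^+=\cG\cap\{g+V\ge\Delta\},\qquad H_g^-=\cG\cap\{g+V\ge-\Delta\}.
\]
A \emph{cell} is the set of lifted points with a given profile in $\cG$ and given values $t_1,\dots,t_B$ of $V_1,\dots,V_B$. Both $H_g^+$ and $H_g^-$ are unions of cells. By (L1), the volume of a cell is
\begin{equation}\label{eq:cell}
\prod_{C\text{ thick}}\binom{|C|}{c_C}\prod_{Y\text{ tag class}}\binom{|Y|}{c_Y}\prod_b\Pr_{y\sim\mu_b}[V_b(y)=t_b],
\end{equation}
where $c_Y$ is the number of ones in $Y$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Algorithm} {\sc Halfspace-Test}

\medskip
{\bf Step 1: Choose the region.} Draw $\lceil10/\delta\rceil$ samples. Let $\rho$ be the smallest value of $\mu(x)$ among them.

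\smallskip
{\bf Step 2: Estimate volumes.} Choose the blocks. Estimate every $|Y|$ to within a factor $1\pm\delta/(20R)$, and every $\Pr[V_b=t]$ to within a factor $1\pm\delta/(10B)$. Let $\widehat\vol$ be given by \eqref{eq:cell} with these estimates.

\smallskip
{\bf Step 3: Learn a hypothesis.} Draw and lift $O((d+R^8)/\delta^2)$ samples. Compute the profile and $V$ for those that lie in $\cG$. Call $g$ \emph{feasible} if at least a $1-2\delta$ fraction of the lifted samples lie in $H_g^+$. Reject if no $g$ is feasible. Otherwise let $\hat g$ be a feasible function that minimizes $\widehat\vol(H_g^-)$. Reject if $\widehat\vol(H_{\hat g}^-)<e^{-K}/(2\rho)$.

\smallskip
{\bf Step 4: Check the hypothesis.} Repeat $O(1/\delta^2)$ times: choose a cell of $H_{\hat g}^-$ with probability proportional to $\widehat\vol$, draw a point of that cell according to $\vol$, and query $f$ there. Accept if at most a $9\delta$ fraction of the answers are $0$, and reject otherwise.
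\end{minipage}}
\end{center}

\subsection{Query Complexity}

A tag costs $\poly(\kappa)$ calls, and so does an evaluation of $V$. A typical point has at most $R$ ones in thin classes, so its profile also costs $\poly(\kappa)$ calls.

Assume \eqref{eq:tags}. Every tag class then has density at least $1/\poly(\kappa)$ in its thin class. Every value of $V_b$ has probability at least $1/\poly(\kappa)$, because of the random replacements. So Step 2 can be done by sampling with $\poly(\kappa)$ calls.

In Step 4, we draw a point of a cell by rejection sampling. We find $c_Y$ distinct random coordinates in each tag class $Y$, and redraw the labels of each block $b$ until $V_b=t_b$. This takes $\poly(\kappa)$ calls in expectation. We stop and reject if Step 4 exceeds $1000$ times the resulting bound on its expected cost. The total is $d\cdot\poly(\kappa)$ calls.

For every $f$, with probability at least $0.99$, \eqref{eq:tags} holds, Step 4 is not stopped early, and the following hold.
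\begin{enumerate}
\item[(E1)] $D(\cR_0)\ge1-\delta$.
\item[(E2)] $\widehat\vol$ is within a factor $1\pm\delta$ of $\vol$ on every cell. Here we use $\sum_Yc_Y\le R\le|Y|/2$.
\item[(E3)] For all $g$, the fraction of the samples of Step 3 that lie in $H_g^+$ is within $\delta$ of $\vol(F\cap H_g^+)/|F|$. This is the VC theorem.
\item[(E4)] The fraction observed in Step 4 is within $\delta$ of its expectation.
\end{enumerate}
We assume all of these from now on.

Both halves of the analysis will establish that
\begin{equation}\label{eq:star}
e^{-K}/4\le\rho|F|\le2.
\end{equation}
The upper bound follows from (E1), because $|\cR_0|\le1/\rho$. Given \eqref{eq:star}, we have $|\cR|\le4e^{K+K^2}|F|$. So an event that has probability $O(e^{-K^3})$ for each profile in $\cG$ has volume at most $e^{-K}|F|$ within $\cG$. Likewise $|\cR\setminus\cG|\le e^{K^2-K^3}/\rho\le e^{-K}|F|$. We call volumes of order $e^{-K}|F|$ \emph{negligible}.

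\subsection{Completeness: correctness when $f$ is a halfspace}

Let $F=\{w\cdot x\ge\theta\}$, and suppose the scaffold is faithful. By (F1) and Lemma~\ref{lem:flat} with $F'=H=F$,
\[
\Pr_{x\sim D}[\mu(x)<e^{-K}/|F|]\le e^{-\kappa}.
\]
So with high probability $\rho\ge e^{-K}/|F|$, and we assume this. Then \eqref{eq:star} holds and
\begin{equation}\label{eq:DG}
D(\cG)\ge1-2e^{-\kappa}.
\end{equation}
In Lemmas~\ref{lem:margin}--\ref{lem:measure}, all volumes are taken within $\cG$.

Call a nonzero vector $v\in\mathbb R^\Theta$ \emph{regular} if it sums to zero on each class and
\[
\max_i|v_i|\le13\sigma/\sqrt T,\qquad\text{where }\sigma^2=\sum_ip_i(1-p_i)v_i^2.
\]
We write $X=v\cdot y$ for its value on the shadow. This has mean zero and variance $\sigma^2$.

\begin{lemma}\label{lem:margin}
Let $v$ be regular, let $g$ be a function of the profile, and let $0\le h\le K^{-2}$. Then, up to a negligible term,
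\[
\vol\{|g+X|\le h\sigma\}\le O(K^2h+B^{-14})\cdot\vol\{g+X\ge0\}.
\]
\end{lemma}

\begin{proof}
Fix a profile and let $s=-g/\sigma$. If $|s|>K^2$, then $\Pr[|g+X|\le h\sigma]\le e^{-K^3}$ by Fact~\ref{fact:bern}. Otherwise Corollary~\ref{cor:local} bounds this probability by $O(K^2h+K^8/\sqrt T)\Pr[g+X\ge0]$.
\end{proof}

\subsubsection{A normal form}

We first make the weights constant on tag classes.

\begin{lemma}\label{lem:thin}
With high probability over the tags, there is a halfspace $f_1$ with $\vol\{f\ne f_1\}\le|F|/T$ whose weights are constant on each tag class and equal to $w$ outside the thin classes.
\end{lemma}

\begin{proof}
Fix a thin class $Z$. By Lemma~\ref{lem:swap} and \eqref{eq:DG}, $\score(i)$ is within $2ne^{-\kappa}\le\zeta$ of $s_i=\sum_{l\in Z}(q_l-q_i)_+$.

Call $i\in Z$ \emph{exceptional} if its tag was replaced at random, or its estimate was off by more than $\zeta$, or it is among the $\lceil\beta|Z|\rceil$ coordinates of $Z$ with the largest $q_i$. The expected number of exceptional coordinates is $O(\beta|Z|)$. If $i,j$ are not exceptional, have the same tag, and satisfy $q_i\le q_j$, then
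\[
\beta|Z|(q_j-q_i)\le s_i-s_j\le5\zeta.
\]
For all other pairs, $|q_i-q_j|\le Kp_Z$ by (F3). Hence
\[
W:=\sum_Y\frac1{|Y|}\sum_{i,j\in Y}|q_i-q_j|
\]
has expectation at most $5R\zeta/\beta+O(K\beta R)=O(K/R^2)$. With high probability, $W=O(K/R^2)$.

In each tag class $Y$, independently choose a uniformly random cyclic sequence of $R$ distinct coordinates. Define $f_1$ by giving every coordinate of $Y$ the average weight of this sequence. For typical $x$ and $r\in[R]$, let $x^{(r)}$ be $x$ with its ones in each $Y$ moved to positions $r+1,\dots,r+c_Y$ of the sequence. The linear form of $f_1$ at $x$ is the average of the values $w\cdot x^{(r)}$. So $f_1(x)=f(x)$ whenever $f(x^{(r)})=f(x)$ for all $r$.

Each $x^{(r)}$ is a uniformly random rearrangement of $x$ within tag classes. Applying Lemma~\ref{lem:redraw} to the tag classes gives $\E\,\vol\{f\ne f_1\}\le2RW|F|\le|F|/T$. Fix sequences that achieve this bound.
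\end{proof}

We next remove the large deviations among the weights of each thick class.

\begin{lemma}\label{lem:normal}
Assume the conclusion of Lemma~\ref{lem:thin}. There are an affine function $g$ of the profile and a vector $v$, either zero or regular, such that $\tilde f=\one[g+v\cdot y\ge0]$ satisfies $\vol\{f\ne\tilde f\}\le B^{-10}|F|$. Neither $g$ nor $v$ depends on the blocks.
\end{lemma}

\begin{proof}
If $\Theta$ is empty, take $\tilde f=f_1$. Assume that it is not.

\medskip\noindent\emph{Choosing the coordinates to freeze.}
For $i$ in a thick class $C$, let $d_i$ be $w_i$ minus a median of the weights in $C$. Order $\Theta$ by decreasing $|d_i|$. For $1\le k\le K+1$, let $A_k$ be the shortest prefix with mass at least $kT$, and let $\tau_k$ be the last value of $|d_i|$ in it. There are two cases.
\begin{itemize}
\item \emph{Case 1:} $\tau_{k+1}\ge\tau_k/2>0$ for some $k\le K$. Set $A=A_k$.
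\item \emph{Case 2:} there is no such $k$, so $\tau_{K+1}\le2^{-K}\tau_1$. Set $A=A_{K+1}$.
\end{itemize}
In both cases $\mass(A)\le2KT$. For $i\in C$, let $e_i$ be $w_i$ minus the mean of $w$ over $C\setminus A$. Let $v$ equal $e$ outside $A$ and zero on $A$. Then $v$ sums to zero on each class, and $f_1(x)=\one[g_0+e\cdot x_\Theta\ge0]$ for an affine function $g_0$ of the profile.

\medskip\noindent\emph{Freezing.}
Draw labels $U^\circ$ for $A$, with shadow $y^\circ$. Let $f^\circ$ be the value of $f_1$ after the labels of $A$ are replaced by $U^\circ$. By Lemma~\ref{lem:redraw}, (F2), (L1) and Lemma~\ref{lem:thin},
\[
\E\,\vol\{f_1\ne f^\circ\}\le2\kappa\eta\,\mass(A)|F|+2|F|/T=O(|F|/T).
\]
So each of the following holds with probability at least $0.9$ over $U^\circ$:
\begin{enumerate}
\item[(i)] $\vol\{f_1\ne f^\circ\}=O(|F|/T)$;
\item[(ii)] no label $U_i^\circ$ is within $3\xi p_i$ of $p_i$;
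\item[(iii)] $y^\circ$ has at most $20KT$ ones.
\end{enumerate}
Assume all three, and fix a typical profile. Note that $20KT\le\xi M$. By Chernoff bounds, except with probability $e^{-K^3}$ over the remaining labels, every thick class $C$ has at most $c_C$ labels below $(1-3\xi)p_C$ and at least $c_C$ labels below $(1+3\xi)p_C$. By (ii), the modified point then equals $y^\circ$ on $A$. So outside a negligible set,
\begin{equation}\label{eq:frozen}
f^\circ=\one[g+v\cdot x'\ge0],\qquad\text{where }g=g_0+e_A\cdot y^\circ.
\end{equation}
Here $x'$ selects the $c_C-|y^\circ_{C\cap A}|$ smallest labels in each $C\setminus A$.

\medskip\noindent\emph{Case 1.}
The set $A$ contains at most a quarter of each class. So at least a quarter of $C\setminus A$ has $d_i\ge0$, and at least a quarter has $d_i\le0$. If $\bar d$ is the mean of $d$ over $C\setminus A$, it follows that $\sum_{C\setminus A}v_i^2\ge|C\setminus A|\,\bar d^2/4$. Hence $\sum_{C\setminus A}d_i^2\le5\sum_{C\setminus A}v_i^2$.

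The set $A_{k+1}\setminus A_k$ has mass at least $T-1/2$, and $|d_i|\ge\tau_k/2$ on it. So $\sigma^2\ge T\tau_k^2/41$. Since $|v_i|\le2\tau_k$, the vector $v$ is regular.

Fix $U^\circ$ satisfying (i)--(iii). By Lemma~\ref{lem:shadow}, $|v\cdot(x'-y)|\le B^{-14}\sigma$ outside a negligible set. By \eqref{eq:frozen} and Lemma~\ref{lem:margin}, up to a negligible term,
\[
\vol\{f^\circ\ne\tilde f\}\le O(K^2B^{-14})\,\vol\{\tilde f=1\}.
\]
This forces $\vol\{\tilde f=1\}\le2|F|$. Adding up the errors proves the lemma in this case.

\medskip\noindent\emph{Case 2.}
If $\tau_1=0$, then $v=0$ and \eqref{eq:frozen} already has the required form. Otherwise let $h=\tau_1/10$. Then $|v\cdot x'|\le2n\tau_{K+1}\le h$, while $|e_i|\ge\tau_1/2$ on $A_1$. By Fact~\ref{fact:kr}, for each profile $\Pr_{y^\circ}[|g|\le h]=O(1/\sqrt T)$. So we can choose $U^\circ$ that satisfies (i)--(iii) and also
\[
\vol\{f_1=1,\ |g|\le h\}=O(|F|/\sqrt T).
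\]
By \eqref{eq:frozen}, outside a negligible set $\one[g\ge h]$ differs from $f^\circ$ only where $f^\circ=1$ and $|g|\le h$. So the lemma holds with the function $g-h$ and the zero vector.
\end{proof}

\subsubsection{The statistic $V$ measures the regular part}

Fix $g,v$ and $\tilde f$ from Lemma~\ref{lem:normal}. For a profile $\pi$ in $\cG$, let $P_\pi=\Pr[g(\pi)+X\ge0]$, and let $\vol(\pi)$ be the number of points with that profile. The quantity
\[
J=\sum_\pi\vol(\pi)\,P_\pi(1-P_\pi)
\]
measures how much $\tilde f$ depends on $X$. It is zero if $v=0$.

\begin{lemma}\label{lem:measure}
Suppose $J>|F|/K$, and let $\alpha=\sqrt{B/\pi}\,/\sigma$, where $\pi$ denotes the usual constant. With high probability over the blocks, $|V-\alpha X|\le\Delta$ outside a negligible set.
\end{lemma}

\begin{proof}
Let $X_b(y)=\sum_{i\in\text{block }b}v_i(y_i-p_i)$, with variance $\sigma_b^2$. Then $X=\sum_bX_b$. By regularity and Fact~\ref{fact:bern}, with high probability $\sigma_b^2=(1\pm1/B)\sigma^2/B$ for all $b$. Assume this, and fix $b$. By Fact~\ref{fact:cramer}, $X_b/\sigma_b$ is within $O(B^{-14})$ of a standard normal variable in Kolmogorov distance.

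\medskip\noindent\emph{Comparisons are usually correct.}
Call a pair $(y,y')$ of strings on block $b$ \emph{nice} if, possibly after exchanging them,
\[
X_b(y)-X_b(y')\ge B^{-2}\sigma_b,\qquad|X_b(y)|,|X_b(y')|\le K\sigma_b,\qquad\Pr_{y''\sim\mu_b}[X_b(y'')\ge X_b(y)]\ge B^{-2}.
\]
Two independent draws from $\mu_b$ are nice with probability $1-O(B^{-2})$.

Fix a nice pair in this order. Consider the lifted points, with shadow $y''$ on block $b$, for which
\begin{equation}\label{eq:context}
-X_b(y)\le g+\sum_{b'\ne b}X_{b'}<-X_b(y')\qquad\text{and}\qquad X_b(y'')\ge X_b(y).
\end{equation}
Such a point has $\tilde f=1$. If it is used as the context, $\tilde f$ takes different values at the two query points.

Take a profile for which $s=-g/\sigma$ has $|s|\le K^2$. The first condition in \eqref{eq:context} asks the standardized sum $\sum_{b'\ne b}X_{b'}$ to lie in an interval of length at least $B^{-3}$. This interval is within $O(K^2/B+K/\sqrt B)\le K^{-2}$ of $s$. By Corollary~\ref{cor:local}, the condition has probability $\Omega(B^{-3})P_\pi(1-P_\pi)$. The second condition is independent of the first and has probability at least $B^{-2}$. Profiles with $|s|>K^2$ contribute negligibly to $J$.

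So the points satisfying \eqref{eq:context} have volume $\Omega(B^{-5}/K)|F|$. By Lemma~\ref{lem:normal}, a random context is such a point with probability at least $B^{-6}$. Thus, if the queries were answered by $\tilde f$, then $\Cmp_b(y,y')$ would return the sign of $X_b(y)-X_b(y')$ except with probability $e^{-B}$.

Now let $y,y'\sim\mu_b$. By (L1), each query point has density at most $1/|F|$ with respect to $\vol$. By Lemma~\ref{lem:normal} and \eqref{eq:DG}, $f$ and $\tilde f$ agree at all $2B^7$ query points except with probability $O(B^{-3})$. Therefore
\[
\Pr\big[\Cmp_b(y,y')\ne\mathrm{sign}(X_b(y)-X_b(y'))\big]=O(B^{-2}).
\]

\noindent\emph{The degree-one part.}
Let $\psi(u)=2\Phi(u/\sigma_b)-1$. The last display and the normal approximation give $\|\Psi_b-\psi(X_b)\|_2=O(1/B)$. By Taylor's theorem, the coefficient of $y_i-p_i$ in the degree-one part of $\psi(X_b)$ is
\[
v_i\,\E\psi'(X_b)+O(v_i^2/\sigma_b^2)=\frac{v_i}{\sqrt\pi\,\sigma_b}\big(1+O(B^{-14})\big)=\alpha v_i\big(1+O(1/B)\big).
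\]
The first equality uses the normal approximation, the bounded variation of $\varphi$, and $\int2\varphi^2=1/\sqrt\pi$. Projecting onto degree one does not increase norms, so $\|L_b-\alpha X_b\|_2=O(1/B)$.

Hence $L-\alpha X=\sum_i(a_i-\alpha v_i)(y_i-p_i)$ has variance $O(1/B)$, and its terms are at most $3$ in absolute value. By Fact~\ref{fact:bern}, $|L-\alpha X|\le K^4$ except with probability $e^{-K^3}$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\subsubsection{Putting the pieces together}

We claim that with probability at least $0.99$ there is an affine $g^*$ with
\begin{equation}\label{eq:good}
\vol(F\setminus H_{g^*}^+)\le\delta|F|\qquad\text{and}\qquad\vol(H_{g^*}^-)\le(1+\delta)|F|.
\end{equation}
By \eqref{eq:DG} and Lemma~\ref{lem:normal}, it suffices to make both $H_{g^*}^+$ and $H_{g^*}^-$ differ from $\cG\cap\{\tilde f=1\}$ in volume $O(|F|/K)$.

Suppose first that $J\le|F|/K$. For a random fixed string $y^*\sim\mu$, the function $\one[g+v\cdot y^*\ge0]$ differs from $\tilde f$ within $\cG$ on expected volume $2J$. Fix $y^*$ achieving at most this. There are finitely many profiles, so we can shift and rescale $g+v\cdot y^*$ to get an affine $g^*$ that defines the same set and always has $|g^*|>BK+\Delta$. Since $|V|\le BK$, both $H_{g^*}^+$ and $H_{g^*}^-$ equal this set within $\cG$.

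Suppose instead that $J>|F|/K$, and take $g^*=\alpha g$. By Lemma~\ref{lem:measure}, outside a negligible set both sets agree with $\tilde f$ on $\cG$ wherever $|g+X|>2\Delta/\alpha$. Since $2\Delta/\alpha=O(K^{-5})\sigma$, Lemma~\ref{lem:margin} bounds the remaining volume by $O(K^{-3})|F|$. This proves \eqref{eq:good}.

By \eqref{eq:good} and (E3), $g^*$ is feasible. By (E2) and (E3), the chosen function $\hat g$ satisfies
\[
\vol(F\cap H_{\hat g}^+)\ge(1-3\delta)|F|\qquad\text{and}\qquad\vol(H_{\hat g}^-)\le(1+4\delta)|F|.
\]
Since $H^+_{\hat g}\subseteq H^-_{\hat g}$ and $|F|\ge e^{-K}/\rho$, Step 3 does not reject. At most a $7\delta$ fraction of the volume of $H_{\hat g}^-$ lies outside $F$. By (E2), each query in Step 4 returns $0$ with probability at most $8\delta$. By (E4), the algorithm accepts. The total failure probability is less than $0.05$.

\subsection{Soundness: correctness when $f$ is far from halfspaces}

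Now let $f$ and the scaffold be arbitrary. We show that if (E1)--(E4) hold and the algorithm accepts, then $f$ is close to a halfspace. Write $H^\pm=H_{\hat g}^\pm$.

By (E4) and (E2), at most an $11\delta$ fraction of the volume of $H^-$ lies outside $F$. Together with (E3), this gives
\begin{equation}\label{eq:accept}
\vol(H^-\setminus F)\le12\delta|F|\qquad\text{and}\qquad\vol(F\setminus H^+)\le3\delta|F|.
\end{equation}
The volume check in Step 3 gives $|F|\ge(1-11\delta)\vol(H^-)\ge e^{-K}/(4\rho)$. So \eqref{eq:star} holds.

\begin{lemma}\label{lem:inside}
There is a halfspace $H$ with $|(F\triangle H)\cap\cR|\le16\delta|F|$.
\end{lemma}

\begin{proof}
Let $\bar a_C$ be the mean of the coefficients $a_i$ over the thick class $C$, and let $u_i=a_i-\bar a_C$. Then
\[
L(y)=u\cdot y+\Lambda,\qquad\text{where }\Lambda=\sum_C\bar a_C\big(|y_C|-\mass(C)\big).
\]
We have $|u_i|\le4$ and $\sum_ip_iu_i^2\le2B$. Apply Lemma~\ref{lem:shadow} with $A=\emptyset$, together with Lemma~\ref{lem:linear}. Outside a negligible set, every lifted point in $\cG$ satisfies $|V-(u\cdot x_\Theta+\Lambda)|\le\Delta$.

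For real $t$, let $H_t=\{x:\hat g(x)+u\cdot x_\Theta+t\ge0\}$. This is a halfspace, because the profile is linear in $x$. Outside a negligible subset of $\cR$, a lifted point in $H^+$ has $x\in H_\Lambda$, and a lifted point with $x\in H_\Lambda$ lies in $H^-$. By \eqref{eq:accept},
\[
\vol\{x\in\cR,\ x\in F\triangle H_\Lambda\}\le16\delta|F|.
\]
By (L2), $\Lambda$ has the same law for every $x$. So the left side equals $\E_\Lambda|(F\triangle H_\Lambda)\cap\cR|$, and some value of $\Lambda$ gives the required halfspace.
\end{proof}

The tester has not examined $H$ outside $\cR$, where it could in principle be much larger than $F$. The last lemma rules this out.

\begin{lemma}\label{lem:outside}
The halfspace of Lemma~\ref{lem:inside} satisfies $|H\setminus\cR|\le\delta|F|$.
\end{lemma}

\begin{proof}
Let $F'=F\cap H\cap\cR_0$ and $N=\lceil40e^K|F|\rceil$. By (E1) and Lemma~\ref{lem:inside}, $|F'|\ge|F|/2$. By \eqref{eq:star}, the uniform distribution on $F'$ has density at most $8e^K$ with respect to $\mu$. So by \eqref{eq:chang}, Lemma~\ref{lem:flat} applies with $t=2K$ to any halfspace $H'\supseteq F'$ of size at most $N$. Since $e^{-140\kappa K}/N\ge e^{-K^2}\rho$, we obtain
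\begin{equation}\label{eq:local}
|H'\setminus\cR|\le e^{-\kappa}|H'|\qquad\text{for every halfspace }H'\supseteq F'\text{ with }|H'|\le N.
\end{equation}
Note also that $|H\cap\cR|\le2|F|$. If $|H|\le N$, then \eqref{eq:local} gives $|H\setminus\cR|\le4e^{-\kappa}|F|\le\delta|F|$, as required.

Suppose instead that $|H|>N$. The set $\cR_0$ is a halfspace, because $\log\mu$ is affine, and $|\cR_0|\le1/\rho\le N/10$. Write $H=\{\ell_0>0\}$ and $\cR_0=\{\ell_1>0\}$, where $\ell_0,\ell_1$ are affine and do not vanish on the cube. Let $\ell_\lambda=(1-\lambda)\ell_0+\lambda\ell_1$, and take the largest $\lambda\in[0,1]$ with $|\{\ell_\lambda\ge0\}|\ge N$. Then $\lambda<1$, and maximality gives $|\{\ell_\lambda>0\}|<N$.

Break ties among the zeros of $\ell_\lambda$ with a generic linear function. This gives a halfspace $H'$ of size exactly $N$ with $\{\ell_\lambda>0\}\subseteq H'\subseteq\{\ell_\lambda\ge0\}$. In particular $F'\subseteq H'\subseteq H\cup\cR_0$. By \eqref{eq:local},
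\[
|H\cap\cR|\ge(1-e^{-\kappa})N-|\cR_0|>2|F|,
\]
a contradiction.
\end{proof}

By (E1) and Lemmas~\ref{lem:inside} and \ref{lem:outside},
\[
|F\triangle H|\le|(F\triangle H)\cap\cR|+|F\setminus\cR|+|H\setminus\cR|\le18\delta|F|<\eps|F|.
\]
So a function that is $\eps$-far from halfspaces is rejected with probability at least $0.99$. This completes the proof of Theorem~\ref{thm:core}, and with it the proofs of Theorems~\ref{thm:main} and \ref{thm:volume}. \qed

\end{document}
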